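\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\pZ}{\mathsf{Z}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Bell Non-Locality at Arbitrary Distance in Gapped Quantum Systems:\\
a Sharp Threshold in the Number of Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distant regions of a gapped ground state are known to be almost Bell local when the measurements have two outcomes. We determine how far this extends. If connected correlations are at most $\epsilon$, then no game in which one of two players has $K$ answers can be won with an advantage above $\sqrt{K/2}\,\epsilon$. For two-body Bell inequalities we also bound the relative violation, independently of the coefficients and of the numbers of settings and parties. We then show that gapped ground states reach the threshold $K\approx\epsilon^{-2}$, up to logarithmic factors. For every $r$ we construct a chain of length $r$, with three-site interactions of norm one, a unique ground state and gap at least $1/3$, whose end sites win with certainty a game of arbitrarily small classical value. Answers of $\Theta(r)$ bits for one player are thus necessary and sufficient for a constant advantage at distance $r$. A second construction wins perfectly with only three settings per party. In both, the dimension of the sites grows with $r$.
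\end{abstract}

\maketitle

\section{Introduction}

Measurements on separate parts of a quantum system can produce statistics that shared classical randomness cannot imitate \cite{Bell,CHSH}. This is Bell non-locality, and it is certified by the violation of a Bell inequality \cite{Review}. In many-body systems it has been found in collective observables, in theory and in experiment \cite{Tura,Schmied}. It is much harder to find between two prescribed regions. For instance, pairs of spins in translation invariant spin-$1/2$ systems typically obey the CHSH inequality \cite{Oliveira}.

Vieira, Duarte, Drumond and Terra Cunha \cite{VDDT} related this absence to clustering theorems. For gapped ground states, high-temperature states and evolved product states, they bounded the violation between regions at distance $r$ by a multiple of $e^{-\lambda r}$. Their measurements are dichotomic, and their prefactor contains the sum of the absolute values of the coefficients of the inequality. The method was later applied to genuinely multipartite non-locality \cite{Yang}.

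On the thermal side, much more is now known. Gibbs states are fully separable at high temperature \cite{BLMT}. In one dimension, distant regions are separable at any positive temperature \cite{Scalet} (see also \cite{KS}). For translation invariant gapped ground states, Ferydouni, Jackson and Scalet \cite{FJS} recently proved that two finite regions become separable beyond some distance, which depends on the Hamiltonian and on the regions. Their estimate passes through the trace norm, at the price of a power of the Hilbert space dimensions. Yi \emph{et al.} \cite{Yi} proved fast decay of the mutual information throughout any gapped phase in which one representative has it. None of these results says whether the gap and the interaction strength, which suffice for the clustering theorem, also suffice to suppress every Bell violation.

Here we show that they do not, and that the deciding parameter is the number of outcomes. We first extend the bounds of Ref.~\cite{VDDT} to arbitrary measurements and free them from the number of settings. We then construct gapped chains whose ends are maximally non-local at any distance, and which attain our bound for games up to logarithmic factors.

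States with small correlation functions that are far from product are familiar from data hiding \cite{HLSW,BH}. The difficulty is to obtain such a state from a gapped local Hamiltonian, and to reveal its entanglement without any communication. The closest construction we know is the four-site chain of Aharonov \emph{et al.} \cite{Aharonov}, whose large end sites are highly entangled through two qutrits. We borrow from it the idea of letting the two end interactions multiply a matrix from the left and from the right. Our bulk is of Rokhsar--Kivelson type \cite{RK}. It is built in one case from restrictions of polynomials to subspaces, as in low-degree tests \cite{RS}, and in the other from unitriangular matrices, as in the coset complexes of Kaufman and Oppenheim \cite{KO}.

Section~\ref{sec:results} states and discusses the results. Section~\ref{sec:prelim} fixes the terminology and lists the known facts that we use. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} closes with open questions.

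\section{Results}\label{sec:results}

\subsection{Main Results}

Consider $N$ agents who measure disjoint regions $X_1,\dots,X_N$ of a spin system in a state $\rho$. Any POVMs and any number of settings are allowed. Our upper bounds depend on $\rho$ through a single quantity.

\begin{definition}
For operators $A,B$ supported on disjoint regions $X,Y$, let $\Cov(A,B)=\langle AB\rangle_\rho-\langle A\rangle_\rho\langle B\rangle_\rho$. The \emph{correlation strength} is
\[
\epsilon(X,Y)=\sup\{|\Cov(A,B)|:\ \|A\|,\|B\|\le1\}.
\]
\end{definition}

For a unique gapped ground state, and regions at distance $r$, the clustering theorem gives
\begin{equation}\label{eq:cluster}
\epsilon(X,Y)\le C\min\{|X|,|Y|\}\,e^{-\lambda r}.
\end{equation}

We begin with Bell inequalities normalized as games. Write $\omega_C$ for the best classical winning probability and $\omega_\rho$ for the best one obtained by measuring $\rho$.

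\begin{theorem}\label{thm:game}
In any game in which agent $i<N$ has at most $K_i$ answers,
\[
\omega_\rho\le\omega_C+\sum_{i=1}^{N-1}\sqrt{K_i/2}\;\epsilon(X_i,X_{i+1}\cup\dots\cup X_N).
\]
The number of answers of agent $N$ is unrestricted.
\end{theorem}

For one- and two-body inequalities, which include all bipartite ones, we can bound the violation relative to the classical range. Let
\begin{equation}\label{eq:twobody}
\mathcal B(p)=\sum_i\sum_{a,x}\alpha^{(i)}_{ax}\,p_i(a|x)+\sum_{i<j}\sum_{a,b,x,y}\beta^{(ij)}_{abxy}\,p_{ij}(ab|xy),
\end{equation}
and let $\Delta_+$ and $\Delta_-$ be its maximum and minimum over local behaviors.

\begin{theorem}\label{thm:twobody}
Suppose that the measurements of agent $i$ have at most $K_i$ outcomes, and put
$D=\max_i\sum_{j\ne i}\sqrt{K_iK_j}\,\epsilon(X_i,X_j)$. Every behavior $p$ obtained from $\rho$ satisfies
\[
\mathcal B(p)\le\Delta_++648\,D\,(\Delta_+-\Delta_-).
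\]
\end{theorem}

Take a gapped ground state on $\mathbb Z^\nu$, regions of at most $s$ sites at mutual distance at least $r$, and $K$ outcomes. Then Eq.~\eqref{eq:cluster} gives $D=O(Ks^2r^{\nu-1}e^{-\lambda r})$, whatever the inequality, the number of settings and the number of agents. In contrast, the error term of Ref.~\cite{VDDT} can exceed the classical range at any fixed distance. For a correlation inequality whose coefficients form an $n\times n$ Hadamard matrix, that term is proportional to $n^2$, while $\Delta_+-\Delta_-\le2n^{3/2}$.

Both theorems deteriorate when there are many outcomes. Our main result is that this reflects a real effect, which already occurs in the following systems.

\begin{definition}
An \emph{admissible chain of length $r$} has $r+1$ finite-dimensional sites on a line. Its Hamiltonian is a sum of $r-1$ projectors, one for each three consecutive sites. It has a unique ground state, of energy zero, and a spectral gap of at least $1/3$.
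\end{definition}

All admissible chains obey Eq.~\eqref{eq:cluster} with the same $C$ and $\lambda$. The idea is to let the two ends share a maximally entangled state that has been scrambled by a unitary. This unitary is a joint function of two classical labels, one at each end. Neither agent can undo it, but a referee who receives both labels can account for it. The Hamiltonian comes from the following classical structure.

\begin{definition}\label{def:cover}
A \emph{covered chain} consists of finite sets $S_0,\dots,S_m$ with $m\ge2$, a relation $\sim$ between each $S_{i-1}$ and $S_i$, and a finite group $Q$ that acts freely on the right on each $S_i$. Let $\mathcal C$ be the set of sequences $s_0\sim s_1\sim\dots\sim s_m$, assumed non-empty. Let $E_i$ be the projector on $\ell^2(\mathcal C)$ that averages over $s_i$ with the other entries fixed. We require:
\begin{itemize}
\item[(a)] if $s\sim s'$, then $sg\sim s'g$ for all $g\in Q$, and $s\sim s'g$ only for $g=1$;
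\item[(b)] only constant functions are fixed by all the $E_i$;
\item[(c)] $\|E_iE_{i+1}-E_i\wedge E_{i+1}\|\le1/3$ for all $i$.
\end{itemize}
\end{definition}

Here $P\wedge P'$ projects onto the intersection of the two ranges. We write $[s]$ for the $Q$-orbit of $s$ and call it the \emph{label} of $s$. Since the action is free, there is a map $\gamma:S_0\sqcup S_m\to Q$ with $\gamma(sg)=\gamma(s)g$, and we fix one. For a unitary $U$ on $\C^d$, let $\Phi(U)$ be the projector onto $d^{-1/2}\sum_w U|w\rangle\otimes|w\rangle$.

\begin{lemma}\label{lem:cover}
Given a covered chain and an irreducible unitary representation $\pi$ of $Q$ on $\C^d$, there is an admissible chain of length $m+2$, with sites of dimension at most $d\max_i|S_i|$, whose two end sites are in the state
\begin{equation}\label{eq:ends}
\frac1{|\mathcal C|}\sum_{(s_0,\dots,s_m)\in\mathcal C}|[s_0]\rangle\langle[s_0]|\otimes|[s_m]\rangle\langle[s_m]|\otimes\Phi\big(\pi(\gamma(s_0)\gamma(s_m)^{-1})\big).
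\end{equation}
The left end holds the first label and the first copy of $\C^d$. The right end holds the other two factors.
\end{lemma}

Scrambled entanglement is not automatically non-local, because classical players may choose their labels so as to cheat. For example, the CHSH condition scrambled by an inner product, $a+b+u\cdot v=xy$ over $\F_2$, is always met by announcing $a=b=0$, $u=(x,0,\dots,0)$ and $v=(y,0,\dots,0)$. We prevent this in two ways. The first is to use a game so hard that a short label is of no help.

\begin{theorem}\label{thm:main}
For all integers $r\ge4$ and $t\ge1$ there are an admissible chain of length $r$ and a game, played by Alice and Bob on its two end sites, such that
\[
\omega_\rho=1,\qquad\omega_C\le2^{\,1-t/4}.
\]
The correlation strength between the end sites is at most $\epsilon_r=8^{-(r-2)/2}$, and Alice has at most $\epsilon_r^{-2}(200r)^{4t}$ answers. The sites have dimension $2^{O(r^2+tr\log r)}$.
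\end{theorem}

With $t\approx r/\log r$, Alice's answer has $O(r)$ bits and the classical value is $2^{-\Omega(r/\log r)}$. With constant $t$, we obtain a match with Theorem~\ref{thm:game}.

\begin{corollary}\label{cor:sharp}
Fix $0<\delta<1$. Let $K_\delta(\epsilon)$ be the least number of answers of Alice with which some bipartite state of correlation strength at most $\epsilon$ achieves $\omega_\rho-\omega_C\ge\delta$ in some game. As $\epsilon\to0$,
\[
2\delta^2\epsilon^{-2}\le K_\delta(\epsilon)\le\epsilon^{-2}\big(\log\tfrac1\epsilon\big)^{O(1)},
\]
and the upper bound is attained by admissible chains. Between the ends of admissible chains of length $r$, the shortest answer of Alice that permits an advantage $\delta$ has $\Theta(r)$ bits.
\end{corollary}

The game of Theorem~\ref{thm:main} has many settings. The second way to prevent cheating makes the labels rigid, and then very few settings are needed.

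\begin{theorem}\label{thm:three}
For every $r\ge4$ there are an admissible chain of length $r$, with sites of dimension $2^{O(r^2)}$, and a game on its end sites with three questions per player, such that $\omega_\rho=1$ and $\omega_C\le8/9$.
\end{theorem}

Three is the minimum for a perfect quantum strategy without a perfect classical one \cite{GMS}. Finally, neither the boundaries nor the inhomogeneity of these chains is essential.

\begin{corollary}\label{cor:ti}
For all $R\ge4$ and $\delta>0$ there is a three-site projector $h$, on sites of finite dimension, with the following property. On every ring of at least $2R$ sites, the sum of the translates of $h$ has a unique ground state and gap at least $1/3$, and any two sites at a distance between $4$ and $R$ win with certainty a game with $\omega_C\le\delta$.
\end{corollary}

In particular, the entanglement length of Ref.~\cite{FJS} cannot be bounded in terms of the gap and of the range and strength of the interaction, even for two single sites.

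\subsection{Summary of results}

Theorems~\ref{thm:game} and~\ref{thm:twobody} say that clustering enforces approximate locality for every number of settings, as long as the outcomes are few compared with an exponential of the distance. Theorems~\ref{thm:main} and~\ref{thm:three} say that beyond this regime a gapped ground state can win non-local games perfectly at any distance. Corollary~\ref{cor:sharp} locates the crossover at $K\approx\epsilon^{-2}$.

The examples lie within the framework of Ref.~\cite{VDDT}, which allows sites of any finite dimension, and they are consistent with its theorems on dichotomic measurements. Their sites have to grow with $r$: for two sites of fixed dimension, Eq.~\eqref{eq:cluster} already implies closeness to a product state in trace norm.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bell Inequalities}

A \emph{behavior} $p(a_1\dots a_N|x_1\dots x_N)$ lists the probabilities of the outcomes given the settings. All these sets are finite. The behavior is \emph{local} if it is a convex combination of products $\prod_ip_i(a_i|x_i)$. A \emph{game} draws the settings, or questions, from a fixed distribution, and accepts the outcomes, or answers, with a prescribed probability. Its classical value $\omega_C$ is the largest winning probability of a local behavior, and is attained by a deterministic one. The statement that the winning probability is at most $\omega_C$ is a Bell inequality.

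We use two results from functional analysis. The first is Khintchine's inequality with the optimal constant \cite{Szarek}. For real $c_a$ and independent uniform signs $\sigma_a$,
\begin{equation}\label{eq:khin}
\Big(\sum_ac_a^2\Big)^{1/2}\le\sqrt2\;\E\Big|\sum_a\sigma_ac_a\Big|.
\end{equation}
The second is the non-commutative Grothendieck inequality \cite{Haagerup,Pisier}. For a bilinear form $u$ of norm $\|u\|$ on two $C^*$-algebras, there are states $\varphi_1,\varphi_2,\psi_1,\psi_2$ such that, for all $A$ and $B$,
\begin{equation}\label{eq:ncg}
|u(A,B)|\le\|u\|\,\big(\varphi_1(A^\dagger A)+\varphi_2(AA^\dagger)\big)^{1/2}\big(\psi_1(B^\dagger B)+\psi_2(BB^\dagger)\big)^{1/2}.
\end{equation}

\subsection{Many-Body Quantum Systems and Clustering Theorems}

Consider a finite lattice with a finite-dimensional Hilbert space at each site and a Hamiltonian of finite range. If the ground state is unique and gapped, the clustering theorem \cite{HK,NS} states that Eq.~\eqref{eq:cluster} holds. The constants $C,\lambda>0$ depend on the gap, on the geometry, and on the range and norm of the interactions. They do not depend on the dimension of the sites.

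To prove gaps we use the angle between two projectors, $c(P,P')=\|PP'-P\wedge P'\|$. Its square is the maximum of $\langle v,Pv\rangle$ over unit vectors $v$ in the range of $P'$ that are orthogonal to the range of $P\wedge P'$. With $h=1-P$ and $h'=1-P'$, one has $hh'+h'h\ge-c(P,P')(h+h')$ \cite[Lemma 6.3]{FNW}.

Suppose that projectors $P_i$ are indexed by a line or a ring, that non-neighbors commute, and that neighbors have $c\le1/3$. Expanding the square of $H=\sum_i(1-P_i)$ and dropping the positive products of commuting terms gives
\begin{equation}\label{eq:gap}
H^2\ge H-\tfrac23H=\tfrac13H.
\end{equation}
Thus $H$ has no spectrum in $(0,1/3)$.

Finally, $\pX^\alpha$ and $\pZ^\beta$, with $\alpha,\beta\in\F_2^n$, denote the $n$-qubit Pauli operators $\pX^\alpha|w\rangle=|w+\alpha\rangle$ and $\pZ^\beta|w\rangle=(-1)^{\beta\cdot w}|w\rangle$. They satisfy
\begin{equation}\label{eq:pauli}
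\pX^\alpha\pZ^\beta\,\pX^{\alpha'}\pZ^{\beta'}=(-1)^{\beta\cdot\alpha'}\pX^{\alpha+\alpha'}\pZ^{\beta+\beta'}.
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Theorem \ref{thm:game}}

We use Littlewood's classical argument for bilinear forms \cite{Littlewood}. Let $\{A_a\}_{a=1}^K$ and $\{B_b\}$ be POVMs on disjoint regions $X$ and $Y$, and put $c_{ab}=\Cov(A_a,B_b)$. By Cauchy--Schwarz and Eq.~\eqref{eq:khin},
\[
\sum_{a,b}|c_{ab}|\le\sqrt{2K}\;\E\sum_b\Big|\sum_a\sigma_ac_{ab}\Big|
=\sqrt{2K}\;\E\,\Cov\Big(\sum_a\sigma_aA_a,\sum_b\tau_bB_b\Big),
\]
where $\tau_b$ is the sign of $\sum_a\sigma_ac_{ab}$. Both operators have norm at most one. Hence the joint distribution is within total variation distance $\sqrt{K/2}\,\epsilon(X,Y)$ of the product of its marginals.

Now fix the settings and apply this for $i=1,\dots,N-1$, with $X=X_i$ and with $\{B_b\}$ the joint measurement of the later agents. By the triangle inequality, the distance from the behavior to the local behavior $\prod_ip_i(a_i|x_i)$ is at most the sum in the theorem. A winning probability changes by at most this distance. \hfill$\square$

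\subsection{Theorem \ref{thm:twobody}}

Let $\bar p=\prod_ip_i$, so that $\mathcal B(\bar p)\le\Delta_+$. The difference $\mathcal B(p)-\mathcal B(\bar p)$ is the sum, over pairs $i<j$, of
\[
T_{ij}=\sum_{a,b,x,y}\beta^{(ij)}_{abxy}\Cov(A_{a|x},B_{b|y}),
\]
where $A_{a|x}$ and $B_{b|y}$ are the POVM elements of agents $i$ and $j$. Call a real array $\mu_{ax}$ \emph{balanced} if $\sum_a\mu_{ax}=0$ and $\sum_a|\mu_{ax}|\le1$ for every $x$. Define
\[
w_{ij}=\max_{\mu,\nu\text{ balanced}}\sum\beta^{(ij)}_{abxy}\mu_{ax}\nu_{by},\qquad
\eta_{ij}=\sqrt{K_iK_j}\,\epsilon(X_i,X_j).
\]

\emph{One pair.} We show that $T_{ij}\le162\,\eta_{ij}w_{ij}$. Let $S$ be the supremum of $\sum\beta^{(ij)}_{abxy}\langle\xi_{ax},\zeta_{by}\rangle$ over vectors in real Hilbert spaces with $\sum_a\xi_{ax}=0$ and $\sum_a\|\xi_{ax}\|^2\le1$ for every $x$, and likewise for $\zeta$. It is finite.

Apply Eq.~\eqref{eq:ncg} to $\Cov$, and put $\varphi=(\varphi_1+\varphi_2)/2$ and $\psi=(\psi_1+\psi_2)/2$. Since $\Cov$ vanishes when either argument is the identity, Hermitian operators satisfy
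\[
|\Cov(A,B)|\le2\epsilon(X_i,X_j)\operatorname{Var}_\varphi(A)^{1/2}\operatorname{Var}_\psi(B)^{1/2}.
\]
The two variances are squared Hilbert seminorms, and with respect to them the real form $\Cov$ is $2\epsilon(X_i,X_j)$ times a contraction. Moreover, $\sum_aA_{a|x}=1$ has variance zero, and $\sum_a\operatorname{Var}_\varphi(A_{a|x})\le\sum_a\varphi(A_{a|x})=1$. The same holds for $B_{b|y}$. Therefore $T_{ij}\le2\epsilon(X_i,X_j)S$.

We bound $S$ by the Gaussian truncation used to prove Grothendieck's inequality \cite{Pisier}; Ref.~\cite{JP} has the related bound $O(K)$ for Bell violations. Let $g$ be a standard Gaussian vector, and define $G_x=(\langle g,\xi_{ax}\rangle)_a$ and $H_y=(\langle g,\zeta_{by}\rangle)_b$. Then $\E\|G_x\|_2^2\le1$ and, by Minkowski's inequality, $\E\|G_x\|_2^4\le3$. Write $G_x=G_x'+G_x''$, where $G'_x$ equals $G_x$ if $\|G_x\|_2^2\le27$ and is zero otherwise. Both parts have entries that sum to zero, and $\E\|G''_x\|_2^2\le3/27$. Split $H_y$ in the same way. We have
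\[
\langle\xi_{ax},\zeta_{by}\rangle=\E\,G'_{ax}H'_{by}+\E\,G''_{ax}H_{by}+\E\,G'_{ax}H''_{by}.
\]
Since $G'/\sqrt{27K_i}$ and $H'/\sqrt{27K_j}$ are balanced, the first term contributes at most $27\sqrt{K_iK_j}\,w_{ij}$. The other two are inner products in $L^2$, and each contributes at most $S/3$. Hence $S\le81\sqrt{K_iK_j}\,w_{ij}$, which proves the claim.

\emph{All pairs.} A balanced array can be written as $(q^+-q^-)/2$ with conditional probability distributions $q^\pm$. Let $\mathcal M$ be a set of disjoint pairs of agents. For each $ij\in\mathcal M$, write the maximizers of $w_{ij}$ as $\mu=(q_i^+-q_i^-)/2$ and $\nu=(q_j^+-q_j^-)/2$, and give the pair its own uniform random sign $\sigma$. In one local behavior the pair plays $(q_i^\sigma,q_j^\sigma)$, and in a second it plays $(q_i^\sigma,q_j^{-\sigma})$. The remaining agents play fixed strategies.

The two behaviors have the same one-body marginals, and the same two-body marginals outside $\mathcal M$. For a pair in $\mathcal M$, the two-body marginals differ by $2\mu_{ax}\nu_{by}$. Thus
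\[
2\sum_{ij\in\mathcal M}w_{ij}\le\Delta_+-\Delta_-.
\]
We may assume $D>0$. Mark each pair independently with probability $\eta_{ij}/4D$, and let $\mathcal M$ consist of the marked pairs that meet no other marked pair. Each pair belongs to $\mathcal M$ with probability at least $(\eta_{ij}/4D)(1-2/4)$. Averaging gives $\sum_{i<j}\eta_{ij}w_{ij}\le4D(\Delta_+-\Delta_-)$, and so $\sum_{i<j}T_{ij}\le648\,D(\Delta_+-\Delta_-)$. \hfill$\square$

\subsection{Lemma \ref{lem:cover}}

\emph{The Hamiltonian.} Number the sites $-1,0,\dots,m+1$. Site $i\in\{0,\dots,m\}$ has as its basis the labels $v_i\in S_i/Q$. Site $-1$ holds a label $v_{-1}\in S_0/Q$ and a register $\C^d$. Site $m+1$ holds a label $v_{m+1}\in S_m/Q$ and a second register. We identify the two registers with the space of $d\times d$ matrices. Left multiplication then acts on the first register, and right multiplication on the second. A vector of the chain is a matrix-valued function $\Psi(v)$ of the labels.

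Call an inner bond \emph{legal} if its two labels contain related elements. Call each of the two outer bonds legal if its labels are equal. By (a), labels joined by legal inner bonds lift to a sequence of related elements, and the lift is unique up to a common factor in $Q$.

For $0\le i\le m$ define $\Pi_i$ as follows. If a bond at site $i$ is illegal, set $(\Pi_i\Psi)(v)=0$. Otherwise lift $v_i$, together with its neighbors among the sites $0,\dots,m$, to related elements. Let $s_i$ be the lift of $v_i$, and let $s'_i$ be uniform among the elements related to the lifted neighbors. Obtain $v'$ from $v$ by replacing $v_i$ with $[s_i']$, and also its outer copy if $i=0$ or $i=m$. Set
\begin{align*}
(\Pi_0\Psi)(v)&=\E\;\pi\big(\gamma(s_0)\gamma(s_0')^{-1}\big)\,\Psi(v'),\\
(\Pi_i\Psi)(v)&=\E\;\Psi(v')\qquad(0<i<m),\\
(\Pi_m\Psi)(v)&=\E\;\Psi(v')\,\pi\big(\gamma(s_m')\gamma(s_m)^{-1}\big).
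\end{align*}
Since $\gamma(sg)=\gamma(s)g$, these expressions do not depend on the lift. The operator $\Pi_i$ acts only on the sites $i-1,i,i+1$.

To see that $\Pi_i$ is an orthogonal projector, group the legal labelings of these three sites by the $Q$-orbit of the lifted neighbors. Within a group, fix one lift of the neighbors. By (a), the labelings in the group correspond bijectively to the possible $s_i'$. On the group, $\Pi_i$ is the uniform average, conjugated in the two end cases by a unitary that is controlled by the label. We take $H=\sum_{i=0}^m(1-\Pi_i)$.

\emph{The spectrum.} Every $\Pi_i$ preserves the set of illegal bonds. If that set is not empty, some $\Pi_i$ vanishes, so $H\ge1$ in that sector. The fully legal labelings are the $Q$-orbits $[c]$ of the sequences $c\in\mathcal C$. For $\Psi$ supported on them, define
\[
\widetilde\Psi(c)=\pi(\gamma(s_0))^{-1}\,\Psi([c])\,\pi(\gamma(s_m)).
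\]
Up to a constant factor, this is a unitary map onto the matrix-valued functions on $\mathcal C$ that obey
\begin{equation}\label{eq:equiv}
\widetilde\Psi(cg)=\pi(g)^{-1}\widetilde\Psi(c)\,\pi(g)\qquad(g\in Q).
\end{equation}
Substituting the definitions shows that it turns $\Pi_i$ into $E_i$, acting on each matrix entry. The allowed values of $s_i$ depend only on its neighbors, so $E_i$ and $E_j$ commute for $|i-j|\ge2$. By (c) and Eq.~\eqref{eq:gap}, $H$ has no spectrum in $(0,1/3)$.

By (b), a vector of energy zero has constant $\widetilde\Psi$. By Eq.~\eqref{eq:equiv} and Schur's lemma, the constant is a multiple of the identity. So there is exactly one such vector, namely $\Psi([c])\propto\pi(\gamma(s_0)\gamma(s_m)^{-1})$. Sites $0$ and $m$ hold copies of the two outer labels. Tracing out the sites $0,\dots,m$ therefore gives Eq.~\eqref{eq:ends}. \hfill$\square$

\subsection{Theorem \ref{thm:main}}

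Put $m=r-2$. Let $k$ be the least power of two with $k\ge\max\{256,3m\}$. Define $\ell$ by $2^\ell=64k^4$, and put $n=t\ell$. Then $4(\ell+1)\le k\le64r$ and $2^\ell\le(200r)^4$.

\emph{The covered chain.} Let $V=\F_8^m$, which we also regard as $\F_2^{3m}$. Let $Q=\{\pm\pX^\alpha\pZ^\beta\}$ be the $n$-qubit Pauli group, and let $\pi$ be its defining representation, of dimension $d=2^n$. Let $\mathcal F$ be the set of maps $f:V\to Q$ of the form
\[
f(u)=(-1)^{p(u)}\pX^{\alpha(u)}\pZ^{\beta(u)},
\]
where $\alpha,\beta:V\to\F_2^n$ are $\F_2$-affine and $p$ is a polynomial of degree at most two over $\F_2$. By Eq.~\eqref{eq:pauli}, $\mathcal F$ is a group under pointwise multiplication. It contains the constants, and is closed under composition with affine maps $V\to V$.

Let $S_i$ consist of the pairs $(L,f|_L)$, where $L$ is an affine $\F_8$-subspace of dimension $i$ and $f\in\mathcal F$. Two pairs are related if the first is a restriction of the second. The group $Q$ multiplies the function on the right. This action is free and (a) is immediate.

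An element of $\mathcal C$ is a flag $L_0\subset\dots\subset L_m=V$ together with some $f\in\mathcal F$. For $i<m$, the projector $E_i$ averages over $L_i$ and leaves $f$ fixed. The projector $E_m$ averages over $f$ and leaves the flag and $f|_{L_{m-1}}$ fixed.

To check (b), describe a flag by an ordered affine basis $u_0,\dots,u_m$. Swapping $u_i$ and $u_{i+1}$ changes only $L_i$, and replacing $u_m$ leaves the flag unchanged. By the exchange property, these operations connect all ordered bases. Hence a function fixed by $E_0,\dots,E_{m-1}$ depends only on $f$. If it is also fixed by $E_m$, it is invariant under multiplication of $f$ by any element of $\mathcal F$ that equals $1$ on an affine $\F_8$-hyperplane.

Such elements generate $\mathcal F$. Indeed, $\mathcal F$ is generated by the single-qubit maps $\pX_j^{\theta(u)}$ and $\pZ_j^{\theta(u)}$ and the signs $(-1)^{\theta(u)\theta'(u)}$. Here $\theta,\theta':V\to\F_2$ are affine, and $\theta$ may be taken non-constant because $1=\theta+(1+\theta)$. Each generator equals $1$ where $\theta=0$. That set contains an affine $\F_8$-hyperplane, since $\theta$ is the field trace of a non-constant $\F_8$-affine function. This proves (b).

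To check (c), fix all entries other than $s_i$ and $s_{i+1}$, and work in the resulting block of $\mathcal C$. It suffices to show that $E_iE_{i+1}E_i\le1/9$ on functions of mean zero on the block.

For $i\le m-2$, the block is the set of incident point--line pairs of a plane over $\F_8$. The plane is affine for $i=0$ and projective otherwise. Each point lies on $9$ lines, each line has $\kappa\in\{8,9\}$ points, and two points lie on exactly one line. The walk from a point to a line and back to a point has transition matrix $(8I+J)/(9\kappa)$, where $J$ is the all-ones matrix. Its non-trivial eigenvalue is $8/(9\kappa)\le1/9$, as required.

For $i=m-1$, the block consists of the pairs $(L,f)$. Here $L$ is one of the $9$ hyperplanes that contain $L_{m-2}$, and $f$ is any extension of a fixed function on $L_{m-2}$. On functions of $f$ we have $E_{m-1}E_mE_{m-1}=\frac19\sum_LP_L$, where $P_L$ is the conditional expectation given $f|_L$.

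For two such hyperplanes $L\neq L'$, choose coordinates $(x,y,z)\in\F_8^{m-2}\times\F_8\times\F_8$ with $L=\{z=0\}$ and $L'=\{y=0\}$. If $f_1$ and $f_2$ are extensions, then
\[
f(x,y,z)=f_1(x,y,0)\,f_1(x,0,0)^{-1}f_2(x,0,z)
\]
lies in $\mathcal F$, agrees with $f_1$ on $L$, and agrees with $f_2$ on $L'$. So every pair of restrictions occurs. All pairs occur equally often, because restriction is a group homomorphism. Thus $f|_L$ and $f|_{L'}$ are independent. On functions of mean zero the $P_L$ are therefore mutually orthogonal projectors, and $\frac19\sum_LP_L\le\frac19$. This proves (c).

\emph{The state.} Let $\gamma$ be the value of the function at the point $L_0$ on $S_0$, and its value at the origin on $S_m$. The labels in $S_0/Q$ are the points $u\in V$. Those in $S_m/Q$ are represented by the $f\in\mathcal F$ with $f(0)=1$. Lemma~\ref{lem:cover} gives an admissible chain of length $r$ whose ends are in the state
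\begin{equation}\label{eq:index}
\E_{u,f}\;|u\rangle\langle u|\otimes|f\rangle\langle f|\otimes\Phi(f(u)).
\end{equation}
Here $u$ is uniform, and independently $\alpha$ and $\beta$ are independent uniform linear maps. The bound on the dimension of the sites follows from $|S_i|\le8^{m(m+1)}|\mathcal F|$ and $\log|\mathcal F|=O(m^2+mn)$.

\emph{The correlation strength.} Let $A$ and $B$ have norm at most one, and let $A_u$ and $B_f$ be their diagonal blocks with respect to the labels. Write $\tau$ for the normalized trace on $\C^d$. Expand $A_u=\sum_Wa_u(W)W$ in the operators $W=\pX^a\pZ^b$, which are orthonormal for $\tau$. Then $\sum_W|a_u(W)|^2\le1$ and $\sum_W|\tau(WB_f^T)|^2\le1$.

We have $f(u)^\dagger Wf(u)=\chi_W(u)W$, where $\chi_W(u)=(-1)^{a\cdot\beta(u)+b\cdot\alpha(u)}$. For $W\ne1$ this is a uniformly random character of $V$, so $\E_f\,\chi_W(u)\chi_W(u')=\delta_{uu'}$. In $\langle AB\rangle=\E_{u,f}\,\tau(f(u)^\dagger A_uf(u)B_f^T)$, the term $W=1$ equals $\langle A\rangle\langle B\rangle$. Cauchy--Schwarz now gives
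\begin{align*}
|\Cov(A,B)|^2&=\Big|\E_f\sum_{W\ne1}\tau(WB_f^T)\,\E_u\,\chi_W(u)a_u(W)\Big|^2\\
&\le\sum_{W\ne1}\E_f\big|\E_u\,\chi_W(u)a_u(W)\big|^2
=\frac1{|V|}\,\E_u\sum_{W\ne1}|a_u(W)|^2\le8^{-m}=\epsilon_r^2.
\end{align*}

\emph{The game.} We use $t$ scrambled copies of the hidden matching game \cite{BJK,BRSW}. Divide the $n$ qubits into $t$ blocks of size $\ell$, and write $\alpha_j,\beta_j$ for the components of $\alpha,\beta$ in block $j$.

Alice receives uniform functions $z_1,\dots,z_t:\F_2^\ell\to\F_2$. Bob receives uniform non-zero vectors $y_1,\dots,y_t\in\F_2^\ell$. All of these are independent. Alice answers with $u\in V$ and $a_1,\dots,a_t\in\F_2^\ell$. She thus has $K=8^m2^{t\ell}\le\epsilon_r^{-2}(200r)^{4t}$ answers. Bob answers with a label $f$ and with pairs $(w_j,b_j)\in\F_2^\ell\times\F_2$. They win if, for every $j$,
\begin{equation}\label{eq:win}
z_j\big(w_j+\alpha_j(u)\big)+z_j\big(w_j+y_j+\alpha_j(u)\big)=b_j+\big(a_j+\beta_j(u)\big)\cdot y_j.
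\end{equation}

Given the state \eqref{eq:index}, the players measure and announce their labels. Block $j$ is then in a state proportional to $\sum_w(-1)^{\beta_j(u)\cdot w}|w+\alpha_j(u)\rangle|w\rangle$. Alice applies $|w\rangle\mapsto(-1)^{z_j(w)}|w\rangle$, then a Hadamard gate on each qubit, and measures to obtain $a_j$. This leaves Bob with a multiple of
\[
\sum_w(-1)^{z_j(w+\alpha_j(u))+(a_j+\beta_j(u))\cdot w}\,|w\rangle.
\]
He measures in the basis $(|w\rangle+(-1)^b|w+y_j\rangle)/\sqrt2$, using one representative $w$ from each pair $\{w,w+y_j\}$. Only outcomes $(w_j,b_j)$ that obey Eq.~\eqref{eq:win} have non-zero amplitude. Hence $\omega_\rho=1$.

\emph{The classical value.} The argument is a moment version of the spanning forest bound of Ref.~\cite{BJK}. Fix Bob's part of an optimal deterministic strategy. For each possible answer $\mu$ of Alice, let $F_\mu(z)$ be the probability over $y$ that this answer wins. Then
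\begin{equation}\label{eq:moment}
\omega_C\le\E_z\max_\mu F_\mu(z)\le\Big(\sum_\mu\E_zF_\mu(z)^k\Big)^{1/k}.
\end{equation}
The moment $\E_zF_\mu(z)^k$ is the probability that $\mu$ wins against $k$ independent questions $y^1,\dots,y^k$ of Bob. Once these are fixed, winning imposes $k$ linear equations on each $z_j$. They prescribe $z_j(x_h)+z_j(x_h+y_j^h)$ for $h=1,\dots,k$, at points $x_h$ that do not depend on $z$.

Let $R_j$ be the least rank of such a system over all choices of $x_1,\dots,x_k$. It depends only on $y_j^1,\dots,y_j^k$, so the $R_j$ are independent and identically distributed. Since the $z_j$ are independent and uniform,
\[
\E_zF_\mu(z)^k\le\big(\E\,2^{-R_1}\big)^t.
\]

View the $k$ equations as edges $\{x_h,x_h+y_1^h\}$ of a multigraph. Their rank is the number of edges in a spanning forest. Numbering the vertices turns the multigraph into one of at most $(2k)^{2k}$ lists of $k$ edges on $\{1,\dots,2k\}$. Fix a list whose spanning forest has at most $k/2$ edges. For each remaining edge, $y_1^h$ must equal the sum of the vectors along the forest path between its endpoints. These conditions all hold with probability at most $(2^\ell-1)^{-k/2}$. Therefore
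\[
\Pr[R_1\le k/2]\le\Big(\frac{16k^4}{2^\ell-1}\Big)^{k/2}\le2^{-k/2},
\]
and $\E\,2^{-R_1}\le2^{1-k/2}$. Inserting this in Eq.~\eqref{eq:moment}, and using $3m\le k$ and $4(\ell+1)\le k$, we find
\[
\omega_C\le\big(2^{3m+t\ell}\,2^{t-tk/2}\big)^{1/k}\le2^{\,1-t/4}.
\]
This completes the proof. \hfill$\square$

\subsection{Corollary \ref{cor:sharp}}

Theorem~\ref{thm:game} gives $\delta\le\sqrt{K/2}\,\epsilon$, which is the lower bound. Combined with Eq.~\eqref{eq:cluster}, it gives $\log K\ge2\lambda r-O(1)$ for admissible chains. For the upper bounds, fix $t$ with $2^{1-t/4}\le1-\delta$ in Theorem~\ref{thm:main}, so that $\log K=O(r)$. For small $\epsilon$, take the least $r$ with $\epsilon_r\le\epsilon$. Then $r=O(\log(1/\epsilon))$ and $K\le8\epsilon^{-2}(200r)^{4t}$. \hfill$\square$

\subsection{Theorem \ref{thm:three}}

\emph{The covered chain.} Put $m=r-2$ and $M=8m$. Let $G$ be the group of upper unitriangular matrices of size $2M+1$ over $\F_{32}$. Let
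\[
Q=\{x\in G:\ x_{ab}=0\text{ for }0<b-a<M\},
\]
which is a normal subgroup. Assign each position $j\in\{1,\dots,2M\}$ to the site $\iota(j)\in\{0,\dots,m\}$ given by the distance from $j$ to the nearest multiple of $2m$. Consecutive positions are assigned to neighboring sites.

Let $V_j(g)$ be the span of the first $j$ rows of $g\in G$, and put $s_i(g)=(V_j(g))_{\iota(j)=i}$. Let $S_i=\{s_i(g):g\in G\}$, and relate two elements if they come from the same $g$. The group $Q$ acts by $s_i(g)x=s_i(gx)$.

We have $s_i(g')=s_i(g)$ exactly when $g'\in P_ig$. Here $P_i$ is the group of those $p\in G$ with $p_{ab}=0$ whenever $a\le j<b$ for some $j$ with $\iota(j)=i$. Any $2m$ consecutive positions include such a $j$, so $p_{ab}=0$ for $b-a\ge2m$. A product of four such matrices has vanishing entries for $b-a\ge M$. Hence
\begin{equation}\label{eq:short}
P_{i_1}P_{i_2}P_{i_3}P_{i_4}\cap Q=\{1\}\qquad\text{for all }i_1,\dots,i_4.
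\end{equation}
If $s_i(g)x=s_i(g)$, then $gxg^{-1}\in P_i\cap Q$. If $s_{i-1}(g)\sim s_i(g)x$, then $gxg^{-1}\in P_iP_{i-1}\cap Q$. In both cases $x=1$, so the action is free and (a) holds.

A sequence in $\mathcal C$ specifies subspaces $V_1\subset\dots\subset V_{2M}$, where $V_j$ projects isomorphically onto the first $j$ coordinates. It comes from a unique $g\in G$: for $j\le2M$, row $j$ is the vector of $V_j$ whose first $j$ coordinates are $(0,\dots,0,1)$. Thus $\mathcal C$ is identified with $G$. The projector $E_i$ averages over left multiplication by
\[
G_i=\bigcap_{i'\ne i}P_{i'}=\Big\{1+\sum_{\iota(j)=i}t_je_{j,j+1}:\ t_j\in\F_{32}\Big\},
\]
where the $e_{ab}$ are matrix units. These subgroups generate $G$, which gives (b).

For (c) we use a character argument of a type familiar from property (T) \cite{EJ}. Name two neighboring sites $i$ and $i'$, in such a way that $i'\notin\{0,m\}$. Each maximal run of consecutive positions assigned to $\{i,i'\}$ then contains at most one $j$ with $\iota(j)=i$. For such a $j$, and for $h\in G_{i'}$ with parameters $t_{j'}$,
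\begin{equation}\label{eq:conj}
h\,e_{j,j+1}h^{-1}=e_{j,j+1}+t_{j-1}e_{j-1,j+1}-t_{j+1}e_{j,j+2}-t_{j-1}t_{j+1}e_{j-1,j+2}.
\end{equation}
Parameters that do not occur in $G_{i'}$ are read as zero. Let $\mathcal Y$ be the $\F_{32}$-span of all these matrices. Different runs involve disjoint matrix indices, so the product of any two elements of $\mathcal Y$ is zero. Thus $1+\mathcal Y$ is an abelian group that contains $G_i$ and is normalized by $G_{i'}$.

Let $v$ be a unit vector that is fixed by $G_{i'}$ and orthogonal to the vectors fixed by both $G_i$ and $G_{i'}$. Decompose it as $v=\sum_\chi v_\chi$ according to the characters of $1+\mathcal Y$. The component of the trivial character is fixed by both groups, so it vanishes. Averaging over $h\in G_{i'}$ gives
\[
\langle v,E_iv\rangle=\E_h\langle v,hE_ih^{-1}v\rangle=\sum_{\chi\ne1}\|v_\chi\|^2\,\Pr_h\big[\chi=1\text{ on }hG_ih^{-1}\big].
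\]
A non-trivial character has the form $\chi(1+Y)=(-1)^{\Tr\phi(Y)}$, where $\phi\ne0$ is $\F_{32}$-linear and $\Tr$ is the field trace. For some $j$, applying $\phi$ to Eq.~\eqref{eq:conj} gives a non-zero polynomial of degree at most two in the parameters of $h$. This polynomial must vanish for $\chi$ to be trivial on $hG_ih^{-1}$, and that has probability at most $2/32$. Hence $c(E_i,E_{i'})\le1/4$, which gives (c).

\emph{The state.} For $x\in Q$, let $\alpha\in\F_2^5$ be the coordinates of $x_{M+1,2M+1}$ in some basis of $\F_{32}$. Let $\beta\in\F_2^5$ be those of $x_{1,M+1}$ in the trace-dual basis. Define
\[
\pi(x)=(-1)^{\Tr x_{1,2M+1}}\,\pX^\alpha\pZ^\beta.
\]
Under multiplication in $Q$ the vectors $\alpha$ and $\beta$ add, and
\[
(xx')_{1,2M+1}=x_{1,2M+1}+x'_{1,2M+1}+x_{1,M+1}\,x'_{M+1,2M+1}.
\]
By Eq.~\eqref{eq:pauli}, $\pi$ is a representation. Its image is the five-qubit Pauli group, so it is irreducible. Lemma~\ref{lem:cover} now gives an admissible chain of length $r$ whose sites have dimension at most $32|G|=2^{O(r^2)}$.

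\emph{Rigidity of the labels.} Let $\kappa:Q\to\F_2^4$ be the homomorphism that records the exponents of $\pX$ and $\pZ$ on the first two qubits. Put
\[
\kappa_g=\kappa(\gamma(s_0(g)))+\kappa(\gamma(s_m(g))).
\]
This is unchanged under $g\mapsto gx$ for $x\in Q$. Suppose that $g_1,g_2$ have the same label at site $0$, and so do $g_3,g_4$. Suppose also that $g_2,g_3$ have the same label at site $m$, and so do $g_4,g_1$. We claim that
\begin{equation}\label{eq:square}
\kappa_{g_1}+\kappa_{g_2}+\kappa_{g_3}+\kappa_{g_4}=0.
\end{equation}
After multiplying $g_2,g_3,g_4$ on the right by elements of $Q$, we may assume that
\[
s_0(g_2)=s_0(g_1),\qquad s_m(g_3)=s_m(g_2),\qquad s_0(g_4)=s_0(g_3).
\]
We also have $s_m(g_4)=s_m(g_1)x$ for some $x\in Q$. Then $g_1xg_1^{-1}\in P_mP_0P_mP_0$, and Eq.~\eqref{eq:short} forces $x=1$. Every term on the left of Eq.~\eqref{eq:square} now appears twice, which proves the claim.

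Call labels $v,w$ \emph{adjacent} if $v=[s_0(g)]$ and $w=[s_m(g)]$ for some $g$. Taking $g_3=g_4=g_1$ in Eq.~\eqref{eq:square} shows that $\kappa_g$ depends only on $(v,w)$. We write it as $\kappa(v,w)$.

\emph{The game.} Let $O_{xy}$, with $x,y\in\{1,2,3\}$, be the Mermin--Peres magic square \cite{Mermin,Peres,Aravind} on the first two qubits. These are Hermitian Pauli operators that commute along each row and each column. Every row has product $+1$ and every column has product $-1$. Conjugation by a Pauli operator with exponents $\kappa$ multiplies $O_{xy}$ by a sign $(-1)^{e_{xy}(\kappa)}$. The functions $e_{xy}$ are linear, and they sum to zero along each row and each column.

Alice receives a uniform row $x$. She answers with a label $v$ and bits $a_1,a_2,a_3$ of even sum. Bob receives an independent uniform column $y$. He answers with a label $w$ and bits $b_1,b_2,b_3$ of odd sum. They win if $v$ and $w$ are adjacent and
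\begin{equation}\label{eq:magic}
a_y+b_x=e_{xy}(\kappa(v,w)).
\end{equation}
In the state \eqref{eq:ends}, both players measure their labels, which are always adjacent. Alice measures her row, and Bob measures the transposes of the operators in his column. Given the labels, $O_{xy}\otimes O_{xy}^T$ has expectation $(-1)^{e_{xy}(\kappa(v,w))}$. Hence $\omega_\rho=1$.

Suppose that a deterministic strategy, with labels $v_x$ and $w_y$, wins on all nine pairs of questions. Then every $v_x$ is adjacent to every $w_y$. By Eq.~\eqref{eq:square},
\[
\kappa(v_x,w_y)=\kappa(v_x,w_1)+\big[\kappa(v_1,w_y)+\kappa(v_1,w_1)\big],
\]
which is a function of $x$ plus a function of $y$. Now add the nine equations \eqref{eq:magic}. The right-hand sides sum to $0$, because the $e_{xy}$ are linear and cancel along rows and columns. The left-hand sides sum to $1$, by the parity constraints. This contradiction shows that $\omega_C\le8/9$. \hfill$\square$

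\subsection{Corollary \ref{cor:ti}}

Fix $t$ with $2^{1-t/4}\le\delta$. For each $r=4,\dots,R$, superimpose on the ring independent copies of the chain of Theorem~\ref{thm:main}, one starting at each site. All sites then carry the same finite-dimensional space. Let $\Pi^{(x)}$ be the tensor product of all the projectors $\Pi_i$ that are centered at $x$, at most one from each copy, and put $h_x=1-\Pi^{(x)}$. These are translates of a single three-site projector.

As in Lemma~\ref{lem:cover}, the energy is at least one whenever some bond is illegal. On the legal subspace, $\Pi^{(x)}$ and $\Pi^{(x')}$ commute unless $x$ and $x'$ are neighbors.

For neighbors, consider one copy, and write the product of its two projectors as $PP'=(P\wedge P')\oplus T$, where $\|T\|\le1/3$. A missing projector is read as the identity. The tensor product over the copies is the direct sum of $\bigotimes(P\wedge P')$ and of terms with at least one factor $T$. Each of the latter has norm at most $1/3$. So Eq.~\eqref{eq:gap} applies.

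The only vector of energy zero is the tensor product of the ground states of the copies. Two sites at distance $r$ are the ends of one copy, on which they play the game of Theorem~\ref{thm:main}. \hfill$\square$

\section{Conclusion}\label{sec:conclusion}

We have determined when exponential clustering forces a gapped ground state to be almost Bell local. With few outcomes it does so for any number of settings. With about $\epsilon^{-2}$ outcomes it no longer does, and two single sites at an arbitrary distance can win a game with certainty while classical players almost always lose. The short correlation length of a gapped system therefore limits the range of non-locality only in combination with a limit on the information that the agents report.

Two questions remain open here. The first concerns lattices with sites of fixed dimension, where many outcomes require large regions. Our chains reach a distance of order $\sqrt{\log d}$ with sites of dimension $d$, but their interactions act on whole sites. They do not decide whether few-body interactions in high spatial dimension can sustain a constant advantage at distances that grow as a power of the size of the regions. They also do not conflict with the decay of mutual information studied in Ref.~\cite{Yi}.

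The second concerns the settings. Theorem~\ref{thm:main} has optimally short answers for Alice but many questions, while Theorem~\ref{thm:three} has three questions but answers of $O(r^2)$ bits. We do not know whether one game can have both advantages, or whether two settings per party allow a constant violation at every distance.

\end{document}
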